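# The fractal geometry of limiting modular symbols at large level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesseböhmer and Stratmann expressed the dimension spectrum of limiting modular symbols as the Legendre transform of an implicitly defined free energy. We determine this free energy asymptotically for the principal congruence subgroups of large level $N$, on almost all spaces of weight two cusp forms of dimension at most $c\log N$. In terms of the normalized Petersson norm $r$, it equals $1+r^2$ up to $r=1$ and $2r$ beyond. Consequently, the limiting modular symbols project onto an almost round ball of radius $2$, with dimension spectrum $1-\|\alpha\|^2/4$ in the limit.

## 1. Introduction

Let $G$ have finite index in $\Gamma:=\mathrm{PSL}_2(\mathbb Z)$, and put $M_G:=G\backslash\mathbb H$. Let $\mathcal H_G$ be the real vector space of the $1$-forms $\mathrm{Re}(f\,dz)$, where $f$ is a cusp form of weight $2$ for $G$. Integration identifies its dual with the real homology of the compactified surface. We give $\mathcal H_G$ the inner product $(\cdot|\cdot)$ with norm
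$$\|\omega\|^2:=\frac1{\mathrm{area}(M_G)}\int_{M_G}|\omega|^2 .$$
The limiting modular symbol of Manin and Marcolli [10] at $x\in\mathbb R$ is the functional
$$\langle\ell_G(x),\omega\rangle:=\lim_{t\to\infty}\frac1t\int_i^{x+ie^{-t}}\omega ,$$
provided the limit exists for all $\omega\in\mathcal H_G$. For a subspace $E\subset\mathcal H_G$ and $\alpha\in E$, we study the level set
$$\mathcal F_\alpha(E):=\{x\in\mathbb R:\ \langle\ell_G(x),\omega\rangle=(\alpha|\omega)\text{ for all }\omega\in E\}.$$

By [10, 11], limiting modular symbols of congruence subgroups vanish almost everywhere, and at quadratic surds they are normalized periods of closed geodesics. Kesseböhmer and Stratmann [7] proved that the dimensions of the level sets are given by the Legendre transform of a convex function $\beta_G$ on $\mathcal H_G$. This free energy is defined implicitly, as the zero of a pressure. Its second order term at the origin is the variance in the central limit theorems for modular symbols [8, 13]. As far as we know, neither $\beta_G$ nor the spectrum has been computed away from the origin for any family of groups of positive genus.

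Our aim is to carry out this computation in the level aspect. Put
$$B(r):=\begin{cases}1+r^2,&0\le r\le1,\\ 2r,&r\ge1.\end{cases}$$

**Main Theorem.** *For every $\varepsilon>0$ there are $c>0$ and $N_0$ with the following property. Let $G=\Gamma(N)$ with $N\ge N_0$, and let $1\le n\le c\log N$. Then all $n$-dimensional subspaces $E\subset\mathcal H_G$, outside a set of Haar probability at most $N^{-c}$, satisfy the following.*

1. *For every $\omega\in E$ we have $|\beta_G(\omega)-B(\|\omega\|)|\le\varepsilon B(\|\omega\|)$.*
2. *For every $\alpha\in E$ with $\|\alpha\|\le2-\varepsilon$, the set $\mathcal F_\alpha(E)$ is non-empty, and*
$$\Big|\dim_H\mathcal F_\alpha(E)-\Big(1-\frac{\|\alpha\|^2}4\Big)\Big|\le\varepsilon .$$
3. *For every $\alpha\in E$ with $\|\alpha\|\ge2+\varepsilon$, the set $\mathcal F_\alpha(E)$ is empty.*

This determines the mean width of the set of all limiting modular symbols.

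**Corollary 1.1.** *The average of $\sup_x\langle\ell_{\Gamma(N)}(x),\omega\rangle$ over the unit sphere of $\mathcal H_{\Gamma(N)}$ tends to $2$ as $N\to\infty$.*

For comparison, we prove an elementary bound which has no exceptions. It agrees with the paraboloid to second order at the origin.

**Proposition 1.2.** *For every $G$, every $E$ and every $\alpha\in E$ with $\|\alpha\|<1$,*
$$\dim_H\mathcal F_\alpha(E)\ge\tfrac12\Big(1+\sqrt{1-\|\alpha\|^2}\Big).$$

Section 2 recalls the multifractal formalism and proves Proposition 1.2. In Section 3 we approximate the periods of a random cusp form by integrals of white noise over tubes. Section 4 bounds $\beta_G$ from above by erasing loops from geodesics. Section 5 bounds it from below by means of a branching family of continued fractions. The proof is completed in Section 6.

*Remark.* 1. The function $B$ is the free energy of a Gaussian directed polymer on a tree (Derrida and Spohn [2]), and the parabola is familiar from Kahane's multiplicative chaos [6]. In our problem the time tends to infinity before the level does. A geodesic may therefore return forever to the most favourable parts of a finite surface, and one must show that it gains nothing by doing so. The closest discrete analogue is the minimum mean-weight cycle problem of Mathieu and Wilson [12].

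2. Estimating harmonic forms in collars is an idea used by Buser and Sarnak [1]. The count in Lemma 4.1 is of Sarnak–Xue type [14]. The combination of a weak second moment bound with concentration goes back to Frieze [3]. Related recent work concerns twisted Laplacians in large genus [4] and suprema of random cusp forms of large weight [5].

3. The Main Theorem concerns typical cusp forms. We do not settle the corresponding question for individual Hecke eigenforms, for which we only have Proposition 1.2. We also use that $M_{\Gamma(N)}$ has no short closed geodesics, so the proof does not cover $\Gamma_0(N)$.

## 2. Preliminaries for limiting modular symbols

Write $d$ for hyperbolic distance and $[z,w]$ for a geodesic segment. We will use that
$$d(z,p)+d(p,w)-d(z,w)\ge2\,d(p,[z,w])-O(1).\tag{2.1}$$

For $\omega\in\mathcal H_G$, put $h(z):=\int_i^z\omega$. This function is Lipschitz, because $|\omega|$ is bounded. For $\gamma\in G$, the period $\omega(\gamma):=h(\gamma z)-h(z)$ does not depend on $z$. It is additive in $\gamma$ and vanishes on parabolic elements.

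Let $\beta_G(\omega)$ be the abscissa of convergence of
$$\sum_{w\in\Gamma i}\exp\big(h(w)-s\,d(i,w)\big).\tag{2.2}$$
This is the function $\beta_G$ of [7]. Indeed, the words of the shift space used there correspond to the points $w\in\Gamma i$, up to bounded multiplicity and bounded distance. The Birkhoff sums of the two potentials of [7] differ from $h(w)$ and $d(i,w)$ by bounded amounts.

Hölder's inequality shows that $\beta_G$ is convex. Raising the terms of (2.2) to the power $r$ gives
$$\beta_G(r\omega)\le r\beta_G(\omega)\qquad(r\ge1).\tag{2.3}$$

**Theorem** (Kesseböhmer–Stratmann [7]). *The function $\beta_G$ is differentiable, and $\beta_G\ge\beta_G(0)=1$. If $a\in\mathcal H_G^*$ is its derivative at $\omega$, then $\{x:\ell_G(x)=a\}$ has Hausdorff dimension $\beta_G(\omega)-a(\omega)$.*

**Lemma 2.1.** *Let $\alpha\in E$.*

(a) *If $\mathcal F_\alpha(E)\neq\emptyset$, then $(\alpha|\omega)\le\beta_G(\omega)$ for all $\omega\in E$.*

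(b) *If $\beta_G(\omega)-(\alpha|\omega)\to\infty$ as $\omega\to\infty$ in $E$, then*
$$\dim_H\mathcal F_\alpha(E)=\min_{\omega\in E}\big(\beta_G(\omega)-(\alpha|\omega)\big).$$

*Proof.* Rational points are countable and have symbol $0$, so we may ignore them. Let $x\in\mathcal F_\alpha(E)$ be irrational, let $\omega\in E$, and let $\delta>0$. The ray from $i$ to $x$ comes within a fixed distance of $\Gamma i$ at arbitrarily late times. All but finitely many of the corresponding points $w\in\Gamma i$ satisfy
$$h(w)\ge\big((\alpha|\omega)-\delta\big)d(i,w).$$
The terms of a convergent series tend to zero, which gives (a).

The points $x$ whose rays pass that close to $w$ form an arc of visual length $O(e^{-d(i,w)})$. These arcs cover $\mathcal F_\alpha(E)\setminus\mathbb Q$ infinitely often. Their lengths are summable to any positive power larger than $\beta_G(\omega)-(\alpha|\omega)+\delta$. This gives the upper bound in (b).

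At a minimizing $\omega\in E$, the derivative of $\beta_G$ restricts to $(\alpha|\cdot)$ on $E$. The theorem above then gives the lower bound. ∎

*Proof of Proposition 1.2.* For $s>\beta_G(\omega)$, let
$$u(z):=\sum_{\gamma\in G}e^{\omega(\gamma)}\big(\cosh d(z,\gamma i)\big)^{-s}.$$
With $\Delta=\operatorname{div}\operatorname{grad}$, we have
$$\Delta(\cosh d)^{-s}=s(s-1)(\cosh d)^{-s}-s(s+1)(\cosh d)^{-s-2}.$$
Hence $v:=\log u$ has bounded gradient and bounded Laplacian, and $\Delta v+|dv|^2\le s(s-1)$. Moreover, $v-h$ is $G$-invariant.

We integrate over $M_G$. Boundary terms vanish, because the closed horocycles shrink in the cusps. So $\Delta v$ has mean zero, and $d(v-h)$ is orthogonal to the co-closed form $\omega$. Therefore $\|\omega\|^2\le s(s-1)$, and it follows that
$$\beta_G(\omega)\ge\tfrac12+\sqrt{\tfrac14+\|\omega\|^2}.$$
Now apply Lemma 2.1(b). ∎

## 3. Periods of a random cusp form

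From now on, $G=\Gamma(N)$ with $N$ large, and $M=M_G$. We put
$$L:=\log N,\qquad R:=\log\log L .$$
The group $G$ is normal and torsion-free, of index $\mu\asymp N^3$. The surface has area $\pi\mu/3$ and genus $\mathfrak g=1+\mu(N-6)/(12N)$. We need the following facts about an element $\gamma\in G\setminus\{1\}$, which we represent by a matrix congruent to the identity modulo $N$.

- Since $2\cosh d(i,\gamma i)$ is the sum of the squares of the entries, and $G$ is normal,
$$d(z,\gamma z)\ge2L\qquad(z\in\Gamma i).\tag{3.1}$$
- The determinant condition gives $\operatorname{tr}\gamma\equiv2\pmod{N^2}$. So a hyperbolic $\gamma$ has translation length $l(\gamma)\ge2L$.
- For a cusp $\xi$, let $y_\xi(z):=\mathrm{Im}(gz)$, where $g\in\Gamma$ maps $\xi$ to $\infty$. The parabolic elements fixing $\xi$ are indexed by the integers $m\ne0$, and they satisfy
$$2\sinh\big(d(z,\gamma z)/2\big)=N|m|/y_\xi(z).\tag{3.2}$$

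Call $z$ *thick* if $y_\xi(z)\le N/L^3$ for all $\xi$. The remaining points form open horoballs at mutual distance at least $L$. Every non-trivial element of $G$ moves every thick point by at least $6\log L$, which is much larger than $R$.

Let $\langle\cdot,\cdot\rangle_2$ and $\|\cdot\|_2$ be the unnormalized $L^2$ product and norm of $1$-forms on $M$. The square-integrable harmonic forms are exactly the elements of $\mathcal H_G$. Let $P$ be the orthogonal projection onto them, and let $(e_j)$ be a $\|\cdot\|_2$-orthonormal basis of $\mathcal H_G$.

Let $W$ be the centred Gaussian process on square-integrable $1$-forms with covariance $2\pi\langle\cdot,\cdot\rangle_2$. Until the end of Section 5, $\omega$ denotes the random form
$$\omega:=\sum_jW(e_j)e_j .$$
Then $\langle\omega,\eta\rangle_2=W(P\eta)$, and $\mathbb E\|\omega\|^2=4\pi\mathfrak g/\mathrm{area}(M)=1+O(1/N)$. The variance of a linear functional of $\omega$ is $2\pi$ times the square of its norm on $(\mathcal H_G,\|\cdot\|_2)$.

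**Lemma 3.1.** (a) *If $z,w$ lie within distance $3R$ of the same thick point, then $\operatorname{Var}(h(w)-h(z))\ll d(z,w)^2$.*

(b) *If $z,w$ lie on the boundary of the same horoball, then $\operatorname{Var}(h(w)-h(z))\ll\log L$.*

*Proof.* Unit discs centred on $[z,w]$ embed in $M$, so (a) follows from the mean value inequality for holomorphic functions.

For (b), we may assume by normality that the cusp is $\infty$. Write $h(z)-h(i\infty)=\mathrm{Re}\sum_{m\ge1}c_me^{2\pi imz/N}$. The region $0\le\mathrm{Re}\,z<N$, $\mathrm{Im}\,z>1$ embeds in $M$, and hence
$$\pi\sum_m m|c_m|^2e^{-4\pi m/N}\le\|\omega\|_2^2 .$$
By Cauchy–Schwarz, at height $y=N/L^3$ the functional $h(z)-h(i\infty)$ has squared norm at most $\sum_m e^{-4\pi m(y-1)/N}/(\pi m)\ll\log L$. ∎

The *tube* of a geodesic segment $\sigma$ is the set of points at distance less than $R$ from $\sigma$ whose nearest point on $\sigma$ is an interior point.

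**Lemma 3.2.** *Let $\sigma$ be an oriented geodesic segment of length $l\ge2$ which consists of thick points and whose tube embeds in $M$. Then there is a form $\eta_\sigma$, supported in the image of the tube, such that $X(\sigma):=W(\eta_\sigma)$ satisfies*
$$\operatorname{Var}X(\sigma)=2l+O(1+le^{-R}),\qquad\operatorname{Var}\Big(\int_\sigma\omega-X(\sigma)\Big)\ll1+le^{-R}.$$
*In particular, segments whose tubes have disjoint images in $M$ give independent variables.*

*Proof.* Use Fermi coordinates $(x,r)$, in which $\sigma=[0,l]\times\{0\}$ and the metric is $dr^2+\cosh^2r\,dx^2$. With $dy=dr/\cosh r$, the coordinates $(x,y)$ are conformal, and $y$ ranges over an interval of length $\pi$.

Choose smooth cut-offs $a(x)$ and $b(r)$ with values in $[0,1]$ and bounded derivatives. We take $a$ supported in $(0,l)$, equal to $1$ on $[1,l-1]$, and monotone on each of the two remaining intervals. We take $b$ supported in $(-R,R)$ and equal to $1$ for $|r|\le R-1$. Put
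$$\eta_\sigma:=\kappa\,a(x)b(r)\,dx,\qquad\kappa:=\Big(\int b\,dy\Big)^{-1}=\frac1\pi+O(e^{-R}).$$
Then $\|\eta_\sigma\|_2^2=l/\pi+O(1+le^{-R})$, which is the first assertion.

Integration by parts in $x$ gives
$$\langle\omega,\eta_\sigma\rangle_2=-\kappa\iint a'(x)b(r)h\,dx\,dy=\int h\,d\nu_1-\int h\,d\nu_0 .$$
Here $\nu_0,\nu_1$ are probability measures whose mean distance from the respective endpoint of $\sigma$ is bounded. By Lemma 3.1(a), the difference $\int_\sigma\omega-W(P\eta_\sigma)$ has bounded variance.

It remains to estimate $\eta_\sigma-P\eta_\sigma$. Directly from the definition,
$$\|d\eta_\sigma\|_2^2\ll l\int\frac{b'(r)^2}{\cosh r}\,dr\ll le^{-R},\qquad\|d^*\eta_\sigma\|_2^2\ll\iint\frac{a'(x)^2}{\cosh^3r}\,dx\,dr\ll1 .$$
By Selberg's theorem [15], the spectrum of the positive Laplacian on functions of mean zero on $M$ lies in $[3/16,\infty)$. Solving Poisson's equation for the exact and co-exact parts of $\eta_\sigma$, we obtain
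$$\|\eta_\sigma-P\eta_\sigma\|_2^2\le\tfrac{16}3\big(\|d\eta_\sigma\|_2^2+\|d^*\eta_\sigma\|_2^2\big)\ll1+le^{-R}.\qquad∎$$

A time $t$ is called thick for a unit speed geodesic $c$ if $c(t)$ is thick.

**Lemma 3.3.** *Fix $A>0$. Let $c:[0,l]\to\mathbb H$ be a unit speed geodesic with thick endpoints. Suppose that all thick times $t,t'<l$ satisfy*
$$t\le AL\qquad\text{and}\qquad d(\gamma c(t),c(t'))>2R\quad\text{for all }\gamma\in G\setminus\{1\}.$$
*If $z$ and $w$ lie within distance $3R$ of $c(0)$ and $c(l)$ respectively, then*
$$\operatorname{Var}\big(h(w)-h(z)\big)\le2\,d(z,w)+o_A(L).$$

*Proof.* The geodesic enters at most $A+1$ horoballs. So it splits into $O_A(1)$ excursions into horoballs and $O_A(1)$ thick segments. The thick segments have total length $l_0\le\min(l,AL)$.

By Lemma 3.1, the excursions, the thick segments of length less than $2$, and the connections to $z$ and $w$ together contribute a variable of variance $o(L)$. The tubes of the other thick segments embed disjointly in $M$. By Lemma 3.2, these segments contribute a sum of independent variables of total variance at most $2l_0+o(L)$, plus an error of variance $o(L)$.

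Since $l_0\le AL$, all cross terms are $o(L)$. Finally, $l\le d(z,w)+6R$. ∎

## 4. Erasing loops

Fix a $G$-invariant set $\mathcal N\supset\Gamma i$ of thick points which is maximal among the $\frac12$-separated such sets. Every thick point lies within distance $1$ of $\mathcal N$. There are $O(N^3)$ orbits of $G$ in $\mathcal N$, and a ball of radius $r$ contains $O(e^r)$ of its points.

**Lemma 4.1.** *For $\varepsilon>0$, the number of pairs $(p,\gamma)$ with $p\in G\backslash\mathcal N$, $\gamma\in G$ hyperbolic and $d(p,\gamma p)\le r$ is $O_\varepsilon(e^{(1+\varepsilon)r})$, uniformly in $N$. Moreover, for $p\in\mathcal N$,*
$$\sum_{\gamma\in G\text{ parabolic}}e^{-d(p,\gamma p)}\ll L^{-6}.\tag{4.1}$$

*Proof.* We first count the hyperbolic conjugacy classes of $G$ with $|\operatorname{tr}\gamma|\le x$. There are $O(x/N^2)$ possible traces $t$. Given $t$, the matrix $\gamma=(\gamma_{jk})$ is determined by the integral binary quadratic form
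$$N^{-1}\big(\gamma_{21},\ \gamma_{22}-\gamma_{11},\ -\gamma_{12}\big),$$
whose discriminant is the non-square $(t^2-4)/N^2$. Conjugation in $\Gamma$ corresponds to equivalence of forms. By reduction theory and the divisor bound, there are $O_\varepsilon((x/N)^{1+\varepsilon})$ classes of such forms. Each $\Gamma$-class splits into at most $N^3$ classes of $G$.

So there are $O_\varepsilon(x^{2+\varepsilon})$ classes in all. In other words, $O_\varepsilon(e^{(1+\varepsilon/2)l})$ classes have $l(\gamma)\le l$.

A point at distance $\rho$ from the axis of $\gamma$ satisfies $\sinh(d(p,\gamma p)/2)=\cosh\rho\,\sinh(l(\gamma)/2)$. Hence, for $l(\gamma)\le r$, the set of points of $\langle\gamma\rangle\backslash\mathbb H$ with displacement at most $r+1$ has area $O(re^{(r-l(\gamma))/2})$. Since $\mathcal N$ is separated, this also bounds the number of relevant points $p$. Summing over the classes proves the first assertion.

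By (3.2), the sum in (4.1) is $O(N^{-2}\sum_\xi y_\xi(p)^2)$. The standard bound for the Eisenstein series of $\Gamma$ gives $\sum_\xi y_\xi(p)^2\ll\max_\xi y_\xi(p)^2\le N^2L^{-6}$. ∎

**Proposition 4.2.** *Let $0<\varepsilon\le\frac12$, $0\le\theta\le1$ and $s=1+\theta^2+2\varepsilon$. Put*
$$K(z,w):=\exp\big(\theta(h(w)-h(z))-s\,d(z,w)\big).$$
*Outside an event of probability $O_\varepsilon(N^{-\varepsilon})$, we have*
$$\sum_{w\in\mathcal N}K(z,w)\le N^4\qquad\text{for all }z\in\mathcal N .$$
*In particular, $\beta_G(\theta\omega)\le1+\theta^2+2\varepsilon$ outside this event.*

*Proof.* Put $\lambda:=3L/\varepsilon$. Call a pair $(z,w)\in\mathcal N^2$ *good* if $\operatorname{Var}(h(w)-h(z))\le2d(z,w)+\varepsilon L$. This condition is deterministic, and for a good pair
$$\mathbb E\,K(z,w)\le N^{\varepsilon/2}e^{-(1+2\varepsilon)d(z,w)}.$$

Let $S_1$ be the sum of $K$ over all good pairs modulo $G$. Let $S_2$ be the part with $d(z,w)\ge\lambda-1$. Let $S_3$ be the sum over the good pairs of the form $(p,\gamma p)$ with $\gamma$ hyperbolic. Using Lemma 4.1 and $l(\gamma)\ge2L$ for the last sum, we find
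$$\mathbb ES_1\ll_\varepsilon N^{3+\varepsilon/2},\qquad\mathbb ES_2\ll_\varepsilon N^{-3+\varepsilon/2},\qquad\mathbb ES_3\ll_\varepsilon N^{-3\varepsilon/2}.$$
So, outside an event of probability $O_\varepsilon(N^{-\varepsilon})$,
$$S_1\le N^4/2,\qquad S_2\le N^{-1},\qquad S_3\le N^{-\varepsilon/2}.\tag{4.2}$$

The rest of the argument is deterministic. For $T>0$, let
$$U_T:=\max_{z\in\mathcal N}\ \sum_{w\in\mathcal N,\ d(z,w)\le T}K(z,w)<\infty .$$
Fix $z$. For a point $w$ in this sum, let $c$ be the unit speed geodesic from $z$ to $w$. Let $t_*$ be its least thick time which is at least $\min(\lambda,d(z,w))$.

Call a thick time $t_2$ a *return* if there are a thick time $t_1\le t_2$ and $\gamma\in G\setminus\{1\}$ with $d(\gamma c(t_1),c(t_2))\le2R$. The returns form a closed set. We distinguish three cases.

*Case 1: there is no return before $t_*$, and $d(z,w)<\lambda$.* By Lemma 3.3, the pair $(z,w)$ is good. These points $w$ contribute at most $S_1$.

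*Case 2: there is no return before $t_*$, and $d(z,w)\ge\lambda$.* Choose $p\in\mathcal N$ within distance $1$ of $c(t_*)$. The pair $(z,p)$ is good by Lemma 3.3. We also have $d(z,p)\ge\lambda-1$, $d(p,w)\le T$ and $K(z,w)\le e^6K(z,p)K(p,w)$. These points contribute at most $e^6S_2U_T$.

*Case 3: there is a return before $t_*$.* Let $t_2<\lambda$ be the first return, with associated $t_1$ and $\gamma$. Choose $p\in\mathcal N$ within distance $1$ of $c(t_1)$. Lemma 3.3, applied to $c|_{[t_1,t_2]}$, shows that $(p,\gamma p)$ is good.

We erase this loop by passing to $w':=\gamma^{-1}w\in\mathcal N$. Then
$$h(w)-h(z)=h(w')-h(z)+\omega(\gamma),$$
$$d(z,w)\ge d(z,p)+d(p,\gamma p)+d(p,w')-4R-4 .$$
Since $d(p,\gamma p)\ge6\log L$, it follows that $d(z,w')\le T$. Using (2.1) and $1\le s\le3$, we also obtain
$$K(z,w)\ll e^{12R}\,K(z,w')\,K(p,\gamma p)\,e^{-2d(p,[z,w'])}.$$

The triple $(w',p,\gamma)$ determines $w$, so we may sum over these triples.

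- For fixed $p$, the sum of $K(p,\gamma p)$ over the $\gamma$ that occur is $O(S_3+L^{-6})$. Here we use (4.1) and the vanishing of parabolic periods.
- We have $d(z,p)\le\lambda+1$. The number of such $p$ within distance $r$ of $[z,w']$ is $O(\lambda e^r)$. So the sum of $e^{-2d(p,[z,w'])}$ over $p$ is $O(\lambda)$.
- The sum of $K(z,w')$ over $w'$ is at most $U_T$.

Combining the three cases gives
$$U_T\le S_1+O\Big(S_2+e^{12R}\lambda\,(S_3+L^{-6})\Big)U_T .$$
By (4.2), the coefficient of $U_T$ on the right is less than $\frac12$ for large $N$. Hence $U_T\le N^4$ for every $T$. ∎

## 5. A branching family of continued fractions

Let $u=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and $v=\begin{pmatrix}1&0\\1&1\end{pmatrix}$. Let $\mathcal P$ be the semigroup of the products
$$g=u^{a_1}v^{a_2}\cdots u^{a_{2m-1}}v^{a_{2m}}\qquad(m\ge1,\ a_j\ge1).$$
The map $g\mapsto g_{11}/g_{21}=[a_1;a_2,\dots,a_{2m}]$ is a bijection from $\mathcal P$ to the rationals greater than $1$. The largest entry of $g$ is $g_{11}$. Thus, with $|g|:=2\log g_{11}$,
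$$d(i,gi)=|g|+O(1),\qquad|g|+|g'|\le|gg'|\le|g|+|g'|+\log4 .\tag{5.1}$$
The number of digits $a_j$ of $g$ is $O(|g|)$.

**Lemma 5.1.** *Every coset of $G$ in $\Gamma$ contains some $g\in\mathcal P$ with $|g|\ll L$.*

*Proof.* Lift the bottom row of the coset to a coprime pair of positive integers of size $O(N^2)$. Complete it to a matrix of determinant $1$ with non-negative entries of size $O(N^2)$. Such a matrix is a word in $u$ and $v$. Multiply it on the left by the power $u^m$, $1\le m\le N$, which corrects the top row modulo $N$. Then multiply on the right by $v^N$. ∎

**Proposition 5.2.** *There is an absolute constant $C$ such that, for $0<\varepsilon\le\frac1{10}$ and $0\le\theta\le1$, we have*
$$\beta_G(\theta\omega)\ge1+\theta^2-C\varepsilon$$
*outside an event of probability $O_\varepsilon(N^{-\varepsilon})$.*

*Proof.* Put
$$b:=\varepsilon L,\qquad k:=\lceil\varepsilon^{-2}\rceil,\qquad\lambda:=kb\ge L/\varepsilon,\qquad\mathcal A:=\{g\in\mathcal P:\ b-1\le|g|\le b\}.$$
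Counting reduced fractions gives $\#\mathcal A\asymp e^b$. All terms $o(\cdot)$ below refer to $N\to\infty$ with $\varepsilon$ fixed, and they are uniform in $\theta$.

A *path* is a sequence $\mathbf g=(g_1,\dots,g_k)\in\mathcal A^k$. Its vertices are $z_j:=g_1\cdots g_j\,i$, with $z_0=i$. Its $j$-th *block* $\sigma_j$ is the segment $[z_{j-1},z_j]$ with a piece of length $2R$ removed from each end. Blocks consist of thick points, and their tubes embed by (3.1). So Lemma 3.2 gives
$$\operatorname{Var}X(\sigma_j)=2b+o(L),\qquad\operatorname{Var}\big(h(z_j)-h(z_{j-1})-X(\sigma_j)\big)=o(L).\tag{5.2}$$
Say that two blocks *collide* if one of them comes within distance $2R$ of a $G$-translate of the other. If they do not collide, their tubes have disjoint images in $M$.

*Step 1: collisions are rare.* Fix $j\ge2$, the elements $g_1,\dots,g_{j-2}$, and a block $\tau$ of any path. We claim that there are only $N^{o(1)}$ elements $g_{j-1}\in\mathcal A$ for which some choice of $g_j$ makes $\sigma_j$ collide with $\tau$.

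A translate of $\tau$ involved in such a collision lies in the ball of radius $4b$ about $z_{j-2}$. By (3.1), there is at most one such translate, say $[w,w']$. Suppose that $p\in\sigma_j$ lies within distance $2R$ of it. By (5.1) and the triangle inequality,
$$d(z_{j-2},p)\ge d(z_{j-2},z_{j-1})+d(z_{j-1},p)-O(1).$$
So (2.1) places $z_{j-1}$ within bounded distance of $[z_{j-2},p]$. Since hyperbolic triangles are thin, $z_{j-1}$ lies within distance $2R+O(1)$ of $[z_{j-2},w]\cup[z_{j-2},w']$. This neighbourhood contains $O(be^{2R})=N^{o(1)}$ points of $\Gamma i$, which proves the claim.

Call a path *simple* if no two of its blocks collide. Consecutive blocks never collide. For non-trivial translates this follows from (3.1), and for the blocks themselves it follows from (5.1) and the removal of the ends. Applying the claim to the other pairs of blocks shows that a proportion $1-o(1)$ of all paths are simple.

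*Step 2: a second moment estimate.* For a simple path $\mathbf g$, let $\mathcal E_{\mathbf g}$ be the event that $X(\sigma_j)\ge2\theta b$ for all $j$. These $k$ conditions are independent. By (5.2), each has probability $e^{-\theta^2b}N^{o(1)}$. So the number $Y$ of simple paths for which $\mathcal E_{\mathbf g}$ occurs satisfies
$$\mathbb EY=e^{(1-\theta^2)\lambda}N^{o(1)}.$$

Fix a simple path $\mathbf g$. For another simple path $\mathbf g'$, let $J$ be the set of $j\ge2$ for which $\sigma_j'$ collides with some block of $\mathbf g$. Choose $g_1',g_2',\dots$ in turn. For $j\in J$, Step 1 leaves only $N^{o(1)}$ choices for $g'_{j-1}$. Hence at most $e^{b(k-|J|)}N^{o(1)}$ paths $\mathbf g'$ give a prescribed set $J$.

The variables $X(\sigma'_j)$ with $j\ge2$ and $j\notin J$ are independent of each other and of $\mathcal E_{\mathbf g}$. Therefore
$$\sum_{\mathbf g'}\mathbb P(\mathcal E_{\mathbf g'}\mid\mathcal E_{\mathbf g})\le N^{o(1)}\sum_Je^{b(k-|J|)}e^{-\theta^2b(k-1-|J|)}\le e^bN^{o(1)}\,\mathbb EY .$$
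In the last step we used $\theta\le1$. By the Paley–Zygmund inequality, $Y\ge\frac12\mathbb EY$ with probability at least $N^{-2\varepsilon}$.

*Step 3: concentration.* Put
$$F:=\log\sum_{\mathbf g\text{ simple}}\exp\Big(\theta\sum_jX(\sigma_j)\Big).$$
Since $e^F\ge Ye^{2\theta^2\lambda}$, Step 2 gives $F\ge(1+\theta^2-\varepsilon)\lambda$ with probability at least $N^{-2\varepsilon}$.

Each exponent in the definition of $F$ is Gaussian with variance at most $3\lambda$. So $F$ is a $\sqrt{3\lambda}$-Lipschitz function of a standard Gaussian vector. Gaussian concentration [9] yields
$$\mathbb P\big(|F-\mathbb EF|\ge4\varepsilon\lambda\big)\le2e^{-8\varepsilon^2\lambda/3}<N^{-2\varepsilon}.$$
Comparing the last two estimates gives $\mathbb EF\ge(1+\theta^2-5\varepsilon)\lambda$. Hence $F\ge(1+\theta^2-9\varepsilon)\lambda$ outside an event of probability $N^{-2\varepsilon}$.

Modulo $G$, there are at most $N^4$ blocks. By the Gaussian tail bound, all the errors in (5.2) are at most $\varepsilon b$ in absolute value, outside an event of probability $N^{-1}$. We conclude that, outside these two events,
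$$\sum_{\mathbf g\in\mathcal A^k}e^{\theta h(z_k)}\ge e^{(1+\theta^2-10\varepsilon)\lambda}.\tag{5.3}$$

*Step 4: closing the paths.* For each path, use Lemma 5.1 to choose $g_{k+1}\in\mathcal P$ with $|g_{k+1}|\ll L$ and
$$\gamma_{\mathbf g}:=g_1\cdots g_kg_{k+1}\in G .$$
Apply Proposition 4.2 to $-\omega$, which has the same law as $\omega$, with parameters $1$ and $\frac12$. Outside an event of probability $O(N^{-1/2})$, it shows that $h(w)-h(z)\ge-3d(z,w)-4L$ for all $z,w\in\Gamma i$. Since $L\le\varepsilon\lambda$, we obtain
$$\omega(\gamma_{\mathbf g})\ge h(z_k)-O(\varepsilon\lambda),\qquad|\gamma_{\mathbf g}|\le\lambda+O(\varepsilon\lambda),$$
with absolute implied constants.

Let $s:=1+\theta^2-C\varepsilon$. We may assume that $s\ge0$. If $C$ is large enough, then (5.3) gives
$$\sum_{\mathbf g}\exp\big(\theta\omega(\gamma_{\mathbf g})-s|\gamma_{\mathbf g}|\big)\ge e^{\varepsilon\lambda}\ge N .$$

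Now form all products of $m$ of the elements $\gamma_{\mathbf g}$. Periods add, and by (5.1) lengths add up to an error of at most $m\log4$. Each of the $(k+1)m$ factors $g_j$ has $O(\lambda)$ digits. So a given product arises from at most $(C'\lambda)^{(k+1)m}$ sequences of paths, where $C'$ is absolute.

The series (2.2) for $\theta\omega$ at $s$ is therefore at least a constant multiple of
$$\Big(\frac N{16\,(C'\lambda)^{k+1}}\Big)^m$$
for every $m$. For large $N$ it diverges, so $\beta_G(\theta\omega)\ge s$. ∎

## 6. Proof of Main Theorem

Let $\delta>0$ be small in terms of $\varepsilon$. Take independent copies $\omega_1,\dots,\omega_n$ of the random form of Section 3. Their span $E$ is Haar distributed. For $t\in\mathbb R^n$, put
$$\omega_t:=\sum_jt_j\omega_j,\qquad\psi(t):=\beta_G(\omega_t).$$
The form $\omega_t$ has the law of $|t|\omega$. By Propositions 4.2 and 5.2, there is $c_0=c_0(\delta)>0$ such that, for large $N$ and each fixed $t$ with $|t|\le1$,
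$$|\psi(t)-1-|t|^2|\le\delta\tag{6.1}$$
outside an event of probability $N^{-c_0}$.

The unit ball of $\mathbb R^n$ has a $\delta$-net with at most $(3/\delta)^n$ points. If $n\le cL$ with $c$ sufficiently small, then (6.1) holds on the whole net outside an event of probability $N^{-c_0/2}$. Assume that it does.

The convex hull of the net contains the ball of radius $1-\delta$, so $\psi\le3$ on that ball. By (2.3), $0\le\psi\le12$ on the ball of radius $2$. Being convex, $\psi$ is then $12$-Lipschitz on the unit ball. Hence
$$|\psi(t)-1-|t|^2|\le15\delta\qquad(|t|\le1).$$

For $|t|\ge1$, inequality (2.3) gives $\psi(t)\le(2+15\delta)|t|$. On each ray, the slope of $\psi$ between the radii $1-\sqrt\delta$ and $1$ is at least $2-31\sqrt\delta$. By convexity, $\psi(t)\ge(2-31\sqrt\delta)|t|$ for $|t|\ge1$. Altogether,
$$\psi(t)=\big(1+O(\sqrt\delta)\big)B(|t|)\qquad(t\in\mathbb R^n).$$

The inner products $(\omega_j|\omega_{j'})$ have means $\delta_{jj'}+O(1/N)$ and variances $O(N^{-3})$. By Chebyshev's inequality, outside an event of probability $O(n^2N^{-2})$ they all lie within $N^{-1/2}$ of their means. In that case $\|\omega_t\|=(1+o(1))|t|$ uniformly in $t$.

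Consequently, for any prescribed $\delta'>0$ and suitable $c$, outside a set of probability $N^{-c}$ we have
$$(1-\delta')B(\|\omega\|)\le\beta_G(\omega)\le(1+\delta')B(\|\omega\|)\qquad(\omega\in E).\tag{6.2}$$
This proves assertion 1.

Suppose that $\mathcal F_\alpha(E)\ne\emptyset$ and $\alpha\neq0$. Lemma 2.1(a), applied with $\omega=\alpha/\|\alpha\|$, gives $\|\alpha\|\le2(1+\delta')$. This proves assertion 3, once $\delta'<\varepsilon/2$.

Now let $\|\alpha\|\le2-\varepsilon$. Since $B(r)\ge2r$, the hypothesis of Lemma 2.1(b) holds. For $0\le a\le2$ we have
$$\min_{r\ge0}\big(B(r)-ar\big)=1-a^2/4 ,$$
and the minimum is attained at $r=a/2$. Together with (6.2), this gives
$$\dim_H\mathcal F_\alpha(E)=1-\|\alpha\|^2/4+O(\delta').$$
If $\delta'$ is small in terms of $\varepsilon$, the right side is positive and the error is at most $\varepsilon$. This proves assertion 2. ∎

*Proof of Corollary 1.1.* Put $m(\omega):=\sup_x\langle\ell_G(x),\omega\rangle$. By the Main Theorem with $n=1$, the function $m$ tends to $2$ in probability on the unit sphere. It is $\rho$-Lipschitz, where $\rho:=\sup_x\|\ell_G(x)\|$ in the dual norm.

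If $\rho\gg\sqrt{\mathfrak g}$ along a subsequence, then $m\ge3$ on a spherical cap whose measure is bounded away from zero. This is impossible, so $\rho=o(\sqrt{\mathfrak g})$. By concentration on the sphere [9], the mean and the median of $m$ differ by $O(\rho/\sqrt{\mathfrak g})=o(1)$. ∎
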